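\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator*{\esssup}{esssup}

\title{A short proof of the quenched limit theorems for expanding on average cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the quenched central limit, large deviations and local central limit theorems of Dragi\v cevi\'c and Sedro for expanding on average cocycles. A one-step estimate shows that the moment generating functions of the Birkhoff sums have no zero in a fixed disc and are submultiplicative up to a factor $2$. The theorems of Kingman and Vitali then replace multiplicative ergodic theory and analytic perturbation theory. The proof does not require the random map to take countably many values.
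\end{abstract}

\section{Introduction}

A random composition of maps can mix exponentially fast even when some of the maps contract. Buzzi~\cite{Buzzi} proved this for cocycles that expand on average, and asked for the corresponding limit theorems. The obstacle is that the constant in the mixing estimate depends on the environment and may be unbounded. Dragi\v cevi\'c and Sedro~\cite{DS} answered the question for observables that are small where this constant is large. Without some such restriction, the asymptotic variance need not exist~\cite[Appendix~A]{DHS}.

Other routes to quenched limit theorems work under different hypotheses. Inducing~\cite{Kifer} and the method of moments~\cite{Auer} need integrability conditions on return or mixing times. The approach of~\cite{BH} needs estimates on the two-point motion. Martingale approximation and Gou\"ezel's method give invariance principles for a slightly smaller class of expanding on average cocycles~\cite{DHS}. To our knowledge, the only proof of all three theorems of~\cite{DS} in their full generality is the original one.

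\subsection{The spectral proof}

The proof in~\cite{DS} extends the random Nagaev--Guivarc'h method of~\cite{DFGV}; see~\cite{AFGNV} for a recent version of that method for open systems. It has three stages.
\begin{enumerate}
\item The multiplicative ergodic theorem is applied to the transfer operator cocycle and its dual, and adapted norms are built from the Oseledets splittings.
\item The analytic implicit function theorem is applied in two Banach spaces of random sections. This produces equivariant vectors and functionals for the twisted cocycle.
\item The twisted cocycle is shown to be quasi-compact, with a simple top Lyapunov exponent. That exponent is identified with the growth rate of the vectors from the second stage, and is therefore smooth in the twist.
\end{enumerate}

\subsection{Contributions of the present paper}

We use none of these constructions. The limit theorems involve only the moment generating functions $Z_n(\omega,\theta)$ of the Birkhoff sums. We show directly that, for some $\delta<1$ and all $\theta$ in a fixed complex disc,
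\begin{equation}\label{two}
\left|\frac{Z_{n+1}(\omega,\theta)}{Z_n(\omega,\theta)}-1\right|\le\delta,
\qquad
|Z_{n+k}(\omega,\theta)|\le 2\,|Z_n(\omega,\theta)|\,|Z_k(\sigma^n\omega,\theta)|.
\end{equation}
The first inequality makes $\frac1n\log Z_n$ a bounded sequence of holomorphic functions, and the second makes it converge. Both come from the invariance of a family of complex balls (Lemma~\ref{step}), which is checked with the triangle inequality. The main point is that invariance alone is enough. We need no contraction estimate for the twisted operators and no equivariant vector for them.

We also prove the mixing estimate for the untwisted cocycle from the definition. Thus no result of~\cite{Buzzi}, \cite{DFGV} or~\cite{DS} is used. In addition, we can drop the $\P$-continuity hypothesis of~\cite{DS}. It served there to apply the multiplicative ergodic theorem, and was ensured by asking $\omega\mapsto T_\omega$ to have countable range.

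Several ideas are borrowed. Our balls are the unit balls, among functions of mean zero, of the Pesin-type adapted norms of~\cite{DS}. Deducing an inequality from the non-vanishing of a functional on an invariant complex set is an idea from the theory of complex cones of Rugh and Dubois~\cite{Rugh,Dubois}. That theory is applied to non-autonomous dynamics in~\cite{HK,DL}, through projective metrics that we do not need. Combining a zero-free region with Vitali's theorem is the Yang--Lee argument~\cite{YL}, and Bryc~\cite{Bryc} observed that such complex convergence implies a central limit theorem. Our proof of mixing combines Buzzi's use of good times with the weighted norm of Hairer and Mattingly~\cite{HM}. The deductions in Section~\ref{sec:limit} are classical~\cite{Breiman,HH}.

\subsection{Statement of the theorems}

Let $\sigma$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mathcal F,\P)$. Let $(T_\omega)_{\omega\in\Omega}$ be maps of a probability space $(X,m)$ whose transfer operators $\L_\omega$ form a good cocycle (Definition~\ref{good}). We write $\|\cdot\|$ for the norm of $BV$, $m(f)=\int f\,dm$, and $BV^0=\{f\in BV: m(f)=0\}$.

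By Proposition~\ref{mix}, there is a unique equivariant family of probability measures $d\mu_\omega=v_\omega\,dm$ with $v_\omega\in BV$. There are also $\rho\in(0,1)$ and $D\colon\Omega\to[1,\infty)$ such that, for a.e.\ $\omega$,
\begin{equation}\label{decay}
\|\L_\omega^n g\|\le D(\omega)\rho^n\|g\|\qquad(g\in BV^0,\ n\ge0).
\end{equation}
Fix \emph{any} such pair $(\rho,D)$. Let $\psi\colon\Omega\times X\to\R$ be measurable, with $\psi_\omega=\psi(\omega,\cdot)\in BV$, and assume that
\begin{equation}\label{obs}
\mu_\omega(\psi_\omega)=0\ \text{ for a.e.\ }\omega,
\qquad
M:=\esssup_{\omega\in\Omega}D(\omega)\,\|v_\omega\|\,\|\psi_\omega\|<\infty .
\end{equation}
With $T_\omega^k=T_{\sigma^{k-1}\omega}\circ\dots\circ T_\omega$, put
\[
S_n=S_n(\omega,\cdot)=\sum_{k=0}^{n-1}\psi_{\sigma^k\omega}\circ T_\omega^k,
\qquad
\Gamma_k=\int_\Omega\mu_\omega\big(\psi_\omega\cdot\psi_{\sigma^k\omega}\circ T_\omega^k\big)\,d\P(\omega).
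\]
The asymptotic variance is $\Sigma^2=\Gamma_0+2\sum_{k\ge1}\Gamma_k$. The series converges by Lemma~\ref{var}.

\begin{theorem}[Central Limit Theorem]\label{CLT}
Suppose that $\Sigma^2>0$. For a.e.\ $\omega$, the law of $S_n/\sqrt n$ under $\mu_\omega$ converges weakly to $\mathcal N(0,\Sigma^2)$.
\end{theorem}

\begin{theorem}[Large Deviations Theorem]\label{LDT}
Suppose that $\Sigma^2>0$. There are $\epsilon_0>0$ and a continuous, strictly convex function $c\colon(-\epsilon_0,\epsilon_0)\to[0,\infty)$, whose only zero is $0$, such that for a.e.\ $\omega$ and all $\epsilon\in(0,\epsilon_0)$,
\[
\lim_{n\to\infty}\frac1n\log\mu_\omega(S_n>n\epsilon)=-c(\epsilon).
\]
\end{theorem}

\begin{theorem}[Local Central Limit Theorem]\label{LCLT}
Suppose that $\Sigma^2>0$ and that the aperiodicity condition~\eqref{ap} holds. For a.e.\ $\omega$ and every bounded interval $J\subset\R$,
\[
\lim_{n\to\infty}\ \sup_{s\in\R}\left|\Sigma\sqrt n\,\mu_\omega(s+S_n\in J)-\frac{|J|}{\sqrt{2\pi}}\,e^{-s^2/(2n\Sigma^2)}\right|=0 .
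\]
\end{theorem}

These statements contain Theorems 1--3 of~\cite{DS}. There the observable is $K^{-2}\varphi$, where $\varphi$ is centered and $\esssup_\omega\|\varphi_\omega\|<\infty$. By its definition in \cite[Section~3.1]{DS}, the random variable $K$ satisfies
\[
K(\omega)\ge(1+\|v_\omega\|)\,\sup_{n\ge0}e^{\lambda n}\big\|\L_\omega^n|_{BV^0}\big\|
\]
for a certain $\lambda>0$. Take $\rho=e^{-\lambda}$ and let $D(\omega)$ be this supremum. Then $D(\omega)\|v_\omega\|\le K(\omega)$, so \eqref{obs} holds for $K^{-2}\varphi$, and even for $K^{-1}\varphi$. (A condition with the first power of a tempered variable also appears in~\cite{DHS}.) The hypothesis $\Sigma^2>0$ is implicit in the last two theorems of~\cite{DS}: Theorem~\ref{LDT} fails for $\psi=0$, and the formula in Theorem~\ref{LCLT} divides by $\Sigma^2$.

\section{Preliminaries}

\subsection{Classical tools}\label{sec:tools}

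Besides Birkhoff's theorem, L\'evy's continuity theorem and basic analysis, we use the following three results.

\begin{itemize}
\item \emph{Kingman's theorem}~\cite{Kingman}. Let $a_n\colon\Omega\to[-\infty,\infty)$ be measurable, with $a_1^+\in L^1(\P)$ and $a_{n+k}\le a_n+a_k\circ\sigma^n$. Then $a_n/n$ converges a.e.\ to the constant $\inf_n\frac1n\int a_n\,d\P\in[-\infty,\infty)$.
\item \emph{Vitali's theorem.} Suppose that a uniformly bounded sequence of holomorphic functions on a disc converges on a set with an accumulation point in the disc. Then it converges locally uniformly on the disc, together with all its derivatives.
\item \emph{Selberg's functions}~\cite{Vaaler}. Let $J$ be a bounded interval and $\epsilon>0$. There are continuous integrable functions $h_\pm\colon\R\to\R$, with compactly supported Fourier transforms, such that $h_-\le 1_J\le h_+$ and $\int(h_+-h_-)\le\epsilon$.
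\end{itemize}

\subsection{Good cocycles}

We work in the setting of~\cite{Buzzi,DS} and list only the axioms we use. A variation $\var\colon L^1(m)\to[0,\infty]$ is given, and $BV=\{f:\var f<\infty\}$ is a Banach space with norm $\|f\|=\|f\|_1+\var f$. As usual, complex $BV$ is the complexification of real $BV$, so operator bounds on real functions extend to complex ones up to a fixed factor $\kappa\ge1$. We assume:
\begin{itemize}
\item[(V1)] $\var$ is a seminorm on $BV$, and $1\in BV$;
\item[(V2)] $\|f\|_\infty\le C_{\var}\|f\|$ and $\var(fg)\le\|f\|_\infty\var g+\|g\|_\infty\var f$;
\item[(V3)] the closed balls of real $BV$ are compact in $L^1$, and $BV$ is dense in $L^1$;
\item[(V4)] $\var(h\circ f)\le\|h'\|_\infty\var f$ for bounded real $f$ and $h\in C^1(\R)$ with $h'$ bounded.
\end{itemize}
With $C_0=2C_{\var}$, (V2) gives
\begin{equation}\label{alg}
\|f\|_\infty\le C_0\|f\|,\qquad\|fg\|\le C_0\|f\|\,\|g\|.
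\end{equation}
By (V3), $L^1$ is separable and $\var$ is lower semicontinuous on real $L^1$. Applying (V4) to $h(x)=\frac12(\sqrt{x^2+\epsilon}\pm x)$ and letting $\epsilon\to0$, we get $\var f^\pm\le\var f$ for real $f\in BV$.

Let $(\omega,x)\mapsto T_\omega(x)$ be measurable, with each $T_\omega$ non-singular for $m$. The transfer operator is defined by $m(h\,\L_\omega f)=m(f\cdot h\circ T_\omega)$ for $f\in L^1$ and $h\in L^\infty$. It is positive, preserves integrals and does not increase the $L^1$ norm. We write $\L_\omega^n=\L_{\sigma^{n-1}\omega}\cdots\L_\omega$.

\begin{definition}\label{good}
The cocycle $(\L_\omega)$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $\|\L_\omega\|\le C(\omega)$ a.e., where $\log C\in L^1(\P)$.
\item[(G2)] There are $N\ge1$ and positive random variables $\alpha,\beta$, with $\int\log\alpha\,d\P<0$ and $\log\beta\in L^1(\P)$, such that for a.e.\ $\omega$ and all $f\in BV$,
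\[
\var(\L_\omega^Nf)\le\alpha(\omega)\var f+\beta(\omega)\|f\|_1 .
\]
\item[(G3)] For every $a>0$, a.e.\ $\omega$ and all large $n$, there is $\gamma=\gamma(a,\omega,n)>0$ such that $\L_\omega^nh\ge\gamma\|h\|_1$ for all $h$ in
$\mathcal C_a=\{h\ge0:\var h\le a\|h\|_1\}$.
\end{itemize}
\end{definition}

This is the definition of~\cite{DS} without the topological and $\P$-continuity requirements. Examples include Buzzi's random Lasota--Yorke maps and random piecewise affine maps~\cite{Buzzi}.

\subsection{Exponential mixing}

The next proposition is Buzzi's theorem, in the $BV$ form obtained in~\cite{DS}. Its only role is to supply the objects $v$, $\rho$ and $D$ that appear in the statements.

\begin{proposition}\label{mix}
A good cocycle satisfies \eqref{decay} for some $\rho\in(0,1)$ and some random variable $D\ge1$. It has an essentially unique measurable family of probability densities $v_\omega\in BV$ with $\L_\omega v_\omega=v_{\sigma\omega}$ a.e.
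\end{proposition}

\begin{proof}
All functions in this proof are real. Let $A_n(\omega)$ be the norm of $\L_\omega^n$ on $BV^0$.\footnote{Since $L^1$ is separable, $\omega\mapsto\L_\omega^nf\in L^1$ is measurable by the theorems of Fubini and Pettis. The operator $\L_\omega^n$ is continuous on $L^1$ and $\|\cdot\|$ is lower semicontinuous there. So the supremum defining $A_n$, and the last condition in \eqref{G}, can be tested on countable $L^1$-dense subsets. Hence $A_n$ and the set $G$ below are measurable.}
Kingman's theorem, applied to $\sigma$ and to $\sigma^{-1}$, gives a.e.
\begin{equation}\label{chi}
\lim_n\frac{\log A_n(\omega)}n=\lim_n\frac{\log A_n(\sigma^{-n}\omega)}n=\chi:=\inf_n\frac1n\int\log A_n\,d\P .
\end{equation}
We first show that $\chi<0$.

\emph{A set of good times.} Enlarging $\alpha$, we may assume that $\log\alpha\in L^1(\P)$. Put $\tau=\sigma^N$ and
\[
\alpha_n(\omega)=\prod_{j=0}^{n-1}\alpha(\tau^j\omega),\qquad
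R(\omega)=\sum_{j\ge0}\alpha_j(\tau^{-j}\omega)\,\beta(\tau^{-j-1}\omega).
\]
Iterating (G2) gives
\begin{equation}\label{LY}
\var(\L_\omega^{nN}f)\le\alpha_n(\omega)\var f+R(\tau^n\omega)\|f\|_1 .
\end{equation}
The map $\tau$ need not be ergodic. Still, the forward and backward $\tau$-averages of $\log\alpha$ have the same limit a.e., and this limit is negative on a set of positive measure. Also $\log\beta(\tau^{-j}\omega)=o(j)$ a.e. So $\alpha_n\to0$ and $R<\infty$ a.e.\ on that set.

Choose $b>0$ with $\P(\alpha_n\to0,\ R\le b)>0$. By (G3) we can then choose $k$ large, and $\gamma\in(0,\frac12]$ small, so that the conditions
\begin{equation}\label{G}
R(\omega)\le b,\qquad\sup_{n\ge k}\alpha_n(\omega)\le\tfrac12,\qquad
\L_\omega^{kN}h\ge\gamma\|h\|_1\ \text{ for all }h\in\mathcal C_{16b}
\end{equation}
define a set $G$ of positive measure.

\emph{Contraction between good times.} Suppose that $n\ge k$ and that $\omega$ and $\tau^n\omega$ lie in $G$. For $f\in BV^0$ and $\tilde f=\L_\omega^{nN}f$, we claim that
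\[
\var\tilde f\le\tfrac12\var f+b\|f\|_1,\qquad
\|\tilde f\|_1\le(1-\gamma)\|f\|_1+\frac{\gamma}{8b}\var f .
\]
The first bound follows from \eqref{LY}. If $\var f\ge8b\|f\|_1$, the second follows from $\|\tilde f\|_1\le\|f\|_1$. Otherwise $f^\pm\in\mathcal C_{16b}$, because $\|f^\pm\|_1=\frac12\|f\|_1$. Then $\L_\omega^{kN}f$ is the difference of the two non-negative functions $\L_\omega^{kN}f^\pm-\frac\gamma2\|f\|_1$, each of integral $\frac{1-\gamma}2\|f\|_1$. So $\|\tilde f\|_1\le\|\L_\omega^{kN}f\|_1\le(1-\gamma)\|f\|_1$, and the claim holds.

In the equivalent norm $|f|_*=\|f\|_1+\frac{\gamma}{2b}\var f$, the claim yields
\[
|\tilde f|_*\le\Big(1-\frac\gamma2\Big)\|f\|_1+\frac34\cdot\frac{\gamma}{2b}\var f\le\Big(1-\frac\gamma2\Big)|f|_* .
\]
By Birkhoff's theorem, a.e.\ $\omega\in G$ returns to $G$ under $\tau^k$ with positive frequency. So $A_n(\omega)$ decays exponentially along the return times, and $\chi<0$. Thus \eqref{decay} holds for any $\rho\in(e^\chi,1)$, with $D=\kappa\sup_{n\ge0}\rho^{-n}A_n$.

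\emph{The densities.} The probability densities $f_n=\L^n_{\sigma^{-n}\omega}1$ satisfy
\[
\|f_{n+1}-f_n\|=\big\|\L^n_{\sigma^{-n}\omega}(\L_{\sigma^{-n-1}\omega}1-1)\big\|\le A_n(\sigma^{-n}\omega)\big(C(\sigma^{-n-1}\omega)+1\big)\|1\| .
\]
This is summable a.e., by \eqref{chi} and (G1). The limit $v_\omega$ of $f_n$ in $BV$ is a probability density, and $\L_\omega v_\omega=v_{\sigma\omega}$ by continuity of $\L_\omega$. If $v'$ is another such family, then
\[
\|v_\omega-v'_\omega\|\le A_n(\sigma^{-n}\omega)\,\|v_{\sigma^{-n}\omega}-v'_{\sigma^{-n}\omega}\|.
\]
By recurrence the last factor is bounded along a subsequence, so $v=v'$ a.e.
\end{proof}

\begin{remark}
Although we do not need it, the weight $D(\omega)\|v_\omega\|$ just constructed is tempered, as is $K$ in~\cite{DS}. Indeed, taking $C\ge1$, we have $D(\omega)\le\rho^{-1}C(\omega)D(\sigma\omega)$ and $\|v_{\sigma\omega}\|\le C(\omega)\|v_\omega\|$. So for $W=\log D$ or $W=\log\|v\|$, the function $W\circ\sigma-W$ has integrable negative or positive part. By Birkhoff's theorem, $W\circ\sigma^n/n$ converges a.e.\ in $[-\infty,\infty]$ as $n\to\pm\infty$. It tends to $0$ in probability, so the limit is $0$.
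\end{remark}

\section{Twisted transfer operators}

We discard a $\sigma$-invariant null set, so that equivariance, \eqref{decay}, the centering and the bound $D(\omega)\|v_\omega\|\|\psi_\omega\|\le M$ hold for every $\omega$. For $\theta\in\mathbb C$, put
\[
\L_\omega^\theta f=\L_\omega(e^{\theta\psi_\omega}f),\qquad
\L_\omega^{\theta,n}=\L^\theta_{\sigma^{n-1}\omega}\cdots\L_\omega^\theta .
\]
The identity $\L_\omega(f\cdot h\circ T_\omega)=h\,\L_\omega f$ gives $\L_\omega^{\theta,n}f=\L_\omega^n(e^{\theta S_n}f)$. Hence
\[
Z_n(\omega,\theta):=\int_Xe^{\theta S_n}\,d\mu_\omega=m(\L_\omega^{\theta,n}v_\omega).
\]
This function is entire in $\theta$ and measurable in $\omega$.

\subsection{An invariant family of balls}

Let
\[
\B_\omega=\{g\in BV^0:\ \|\L_\omega^ng\|\le\rho^n\text{ for all }n\ge0\},
\qquad\delta=\frac{1-\rho}{1+\rho}.
\]
The set $\B_\omega$ contains $0$ and is stable under multiplication by complex numbers of modulus at most $1$.

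\begin{lemma}\label{step}
There is $r>0$ such that, for all $\omega$, all $|\theta|<r$ and all $g\in\B_\omega$,
\[
\L_\omega^\theta(v_\omega+g)=z\,(v_{\sigma\omega}+\tilde g)
\qquad\text{with }|z-1|\le\delta\text{ and }\tilde g\in\B_{\sigma\omega}.
\]
\end{lemma}

\begin{proof}
Set
\[
u=(e^{\theta\psi_\omega}-1)(v_\omega+g),\qquad z=1+m(u),\qquad w=u-m(u)v_\omega\in BV^0 .
\]
Then $e^{\theta\psi_\omega}(v_\omega+g)=zv_\omega+g+w$.

Let $|\theta|\le1$. Since $\|\psi_\omega\|\le M$, the exponential series and \eqref{alg} give $\|e^{\theta\psi_\omega}-1\|\le e^{C_0M}|\theta|\,\|\psi_\omega\|$. Since $\|g\|\le1$, we have $\|v_\omega+g\|_1\le2$ and $\|v_\omega+g\|\le2\|v_\omega\|$. So, with $C_1=2C_0e^{C_0M}$,
\[
|m(u)|\le C_1|\theta|\,\|\psi_\omega\|,\qquad
\|w\|\le2C_1|\theta|\,\|\psi_\omega\|\,\|v_\omega\| .
\]
Choose $r\in(0,1]$ with $2C_1Mr\le\delta$. For $|\theta|<r$, \eqref{obs} then gives $|z-1|\le\delta$ and $D(\omega)\|w\|\le\delta$. Put $\tilde g=z^{-1}\L_\omega(g+w)\in BV^0$. By \eqref{decay}, for all $n\ge0$,
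\[
\|\L_{\sigma\omega}^n\tilde g\|\le\frac{\|\L_\omega^{n+1}g\|+\|\L_\omega^{n+1}w\|}{1-\delta}\le\frac{1+\delta}{1-\delta}\,\rho^{n+1}=\rho^n .\qedhere
\]
\end{proof}

\begin{lemma}\label{sub}
For $|\theta|<r$, the numbers $Z_n(\omega,\theta)$ are non-zero and satisfy \eqref{two}.
\end{lemma}

\begin{proof}
Iterating Lemma~\ref{step} from $g\in\B_\omega$ produces numbers $z_j$ with $|z_j-1|\le\delta$, and functions $g_n\in\B_{\sigma^n\omega}$, such that
\[
\L_\omega^{\theta,n}(v_\omega+g)=z_0\cdots z_{n-1}\,(v_{\sigma^n\omega}+g_n)\qquad(n\ge0).
\]
In particular,
\begin{equation}\label{nonzero}
m\big(\L_\omega^{\theta,n}(v_\omega+g)\big)=z_0\cdots z_{n-1}\ne0\qquad\text{for all }g\in\B_\omega .
\end{equation}
Now take $g=0$. Then $Z_n(\omega,\theta)=z_0\cdots z_{n-1}$, which gives the first inequality in \eqref{two}. Moreover, writing $\ell(f)=m(\L_{\sigma^n\omega}^{\theta,k}f)$, we have
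\[
Z_{n+k}(\omega,\theta)=Z_n(\omega,\theta)\,\big(\ell(v_{\sigma^n\omega})+\ell(g_n)\big).
\]
For $|\zeta|\le1$ we have $\zeta g_n\in\B_{\sigma^n\omega}$. So by \eqref{nonzero} at $\sigma^n\omega$, the affine function $\zeta\mapsto\ell(v_{\sigma^n\omega})+\zeta\,\ell(g_n)$ has no zero in the closed unit disc. This forces
\[
|\ell(g_n)|<|\ell(v_{\sigma^n\omega})|=|Z_k(\sigma^n\omega,\theta)|,
\]
and the second inequality in \eqref{two} follows.
\end{proof}

\subsection{Existence and regularity of the growth rate}

Let $U=\{\theta\in\mathbb C:|\theta|<r\}$. By Lemma~\ref{sub}, we can use the principal branch of the logarithm to define
\[
F_n(\omega,\theta)=\sum_{j=0}^{n-1}\log\frac{Z_{j+1}(\omega,\theta)}{Z_j(\omega,\theta)}\qquad(\theta\in U).
\]
This function is holomorphic in $\theta$ and real for real $\theta$. It satisfies $e^{F_n}=Z_n$ and $|F_n|\le n\log\frac1{1-\delta}$.

\begin{proposition}\label{main}
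There is a holomorphic function $\Lambda$ on $U$ such that, for a.e.\ $\omega$, $\frac1nF_n(\omega,\cdot)\to\Lambda$ locally uniformly on $U$, together with all derivatives.
\end{proposition}

\begin{proof}
For real $\theta\in U$, the sequence $F_n(\cdot,\theta)+\log2$ is subadditive by \eqref{two}. By Kingman's theorem, for a.e.\ $\omega$ and every rational $\theta\in(-r,r)$, $\frac1nF_n(\omega,\theta)$ converges to a limit independent of $\omega$. Vitali's theorem gives convergence on $U$. The limit is determined by its values at the rationals, so it does not depend on $\omega$.
\end{proof}

\section{Limit theorems}\label{sec:limit}

We now omit $\omega$ from $Z_n$ and $F_n$. Primes on $F_n$ and $\Lambda$ denote derivatives in $\theta$.

\subsection{Variance}

\begin{lemma}\label{var}
The series defining $\Sigma^2$ converges absolutely, $\Lambda(0)=\Lambda'(0)=0$, and
\[
\lim_{n\to\infty}\tfrac1n\,\mu_\omega(S_n^2)=\Lambda''(0)=\Sigma^2\qquad\text{for a.e.\ }\omega .
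\]
\end{lemma}

\begin{proof}
Since $\psi_\omega v_\omega\in BV^0$, \eqref{decay}, \eqref{obs} and \eqref{alg} give
\[
|\Gamma_k|\le\int_\Omega\big|m\big(\psi_{\sigma^k\omega}\,\L_\omega^k(\psi_\omega v_\omega)\big)\big|\,d\P\le C_0^2M^2\rho^k .
\]
We have $F_n(0)=0$, $F_n'(0)=\mu_\omega(S_n)=0$ and $F_n''(0)=\mu_\omega(S_n^2)$. So $\Lambda(0)=\Lambda'(0)=0$, and $\frac1n\mu_\omega(S_n^2)\to\Lambda''(0)$ a.e. This convergence is bounded, by Cauchy's estimate. Integrating over $\Omega$ and using equivariance, we get
\[
\Lambda''(0)=\lim_n\frac1n\int_\Omega\mu_\omega(S_n^2)\,d\P
=\lim_n\bigg(\Gamma_0+2\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)\Gamma_k\bigg)=\Sigma^2 .\qedhere
\]
\end{proof}

In the three proofs below, $\Sigma^2>0$, and we fix an $\omega$ for which the convergence in Proposition~\ref{main} holds.

\subsection{Proof of Theorem \ref{CLT}}

The functions $Q_n(\theta)=F_n(\theta)/(n\theta^2)$ are holomorphic on $U$. By the maximum principle they converge locally uniformly to $\Lambda(\theta)/\theta^2$, whose value at $0$ is $\Sigma^2/2$. So for each $t\in\R$,
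\begin{equation}\label{cf}
Z_n(it/\sqrt n)=\exp\big(-t^2Q_n(it/\sqrt n)\big)\longrightarrow e^{-\Sigma^2t^2/2},
\end{equation}
the equality being valid once $|t|<r\sqrt n$. L\'evy's continuity theorem completes the proof.\qed

\subsection{Proof of Theorem \ref{LDT}}

Choose $\theta_0\in(0,r)$ with $\Lambda''>0$ on $(-\theta_0,\theta_0)$. The image of this interval under $\Lambda'$ contains some $(-\epsilon_0,\epsilon_0)$. For $\epsilon=\Lambda'(\theta)$ in the latter interval, define $c(\epsilon)=\theta\epsilon-\Lambda(\theta)$. Then $dc/d\epsilon=\theta$, which is strictly increasing in $\epsilon$ and vanishes at $0$. As $c(0)=0$, the function $c$ has the stated properties.

Let $\epsilon=\Lambda'(\theta)\in(0,\epsilon_0)$, so that $\theta>0$. Markov's inequality gives
\[
\tfrac1n\log\mu_\omega(S_n>n\epsilon)\le\tfrac1nF_n(\theta)-\theta\epsilon\longrightarrow-c(\epsilon).
\]
For the lower bound, take $\theta_1\in(\theta,\theta_0)$ and put $\epsilon_1=\Lambda'(\theta_1)>\epsilon$. Under the probability measure $d\nu_n=e^{\theta_1S_n-F_n(\theta_1)}d\mu_\omega$, the variable $S_n/n$ has mean $F_n'(\theta_1)/n\to\epsilon_1$ and variance $F_n''(\theta_1)/n^2\to0$. By Chebyshev's inequality, $E_n=\{\epsilon<S_n/n<2\epsilon_1-\epsilon\}$ satisfies $\nu_n(E_n)\to1$. Since
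\[
\mu_\omega(S_n>n\epsilon)\ge\mu_\omega(E_n)\ge e^{F_n(\theta_1)-n\theta_1(2\epsilon_1-\epsilon)}\,\nu_n(E_n),
\]
we get
\[
\liminf_n\tfrac1n\log\mu_\omega(S_n>n\epsilon)\ge\Lambda(\theta_1)-\theta_1(2\epsilon_1-\epsilon).
\]
The right side tends to $-c(\epsilon)$ as $\theta_1\downarrow\theta$.\qed

\subsection{Proof of Theorem \ref{LCLT}}

The aperiodicity condition of~\cite{DS} asks that, for a.e.\ $\omega$ and every compact interval $I\subset\R\setminus\{0\}$,
\begin{equation}\label{ap}
\sup_{t\in I}\|\L_\omega^{it,n}\|\ \text{ tends to $0$ exponentially fast as $n\to\infty$.}
\end{equation}
We may assume that it holds at our fixed $\omega$. Put
\[
p_n(s)=\frac{1}{\sqrt{2\pi}}\,e^{-s^2/(2n\Sigma^2)}=\frac\Sigma{2\pi}\int_\R e^{its/\sqrt n}\,e^{-\Sigma^2t^2/2}\,dt .
\]
Let $h$ be continuous and integrable, and suppose that $\hat h(t)=\int e^{-itx}h(x)\,dx$ has compact support. Fourier inversion gives
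\begin{multline}\label{fourier}
\sup_{s\in\R}\Big|\Sigma\sqrt n\int_Xh(s+S_n)\,d\mu_\omega-\hat h(0)\,p_n(s)\Big|\\
\le\frac\Sigma{2\pi}\int_\R\Big|\hat h(t/\sqrt n)\,Z_n(it/\sqrt n)-\hat h(0)\,e^{-\Sigma^2t^2/2}\Big|\,dt .
\end{multline}
We show that the right side tends to $0$.

By the locally uniform convergence of $Q_n$, there is $\eta\in(0,r)$ such that $\operatorname{Re}Q_n(\theta)\ge\Sigma^2/4$ for $|\theta|\le\eta$ and all large $n$. For such $n$, \eqref{cf} gives $|Z_n(it/\sqrt n)|\le e^{-\Sigma^2t^2/4}$ on $|t|\le\eta\sqrt n$. So the integral over this range tends to $0$, by \eqref{cf} and dominated convergence. The rest of the integral is at most
\[
\sqrt n\,\|v_\omega\|\int_{|t|>\eta}|\hat h(t)|\,\|\L_\omega^{it,n}\|\,dt+|\hat h(0)|\int_{|t|>\eta\sqrt n}e^{-\Sigma^2t^2/2}\,dt,
\]
which tends to $0$ by \eqref{ap}.

Finally, let $\epsilon>0$ and apply this to the functions $h_-\le1_J\le h_+$ of Section~\ref{sec:tools}. Since $\big|\hat h_\pm(0)-|J|\big|\le\epsilon$ and $0\le p_n\le1$, we obtain
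\[
\limsup_n\ \sup_{s\in\R}\big|\Sigma\sqrt n\,\mu_\omega(s+S_n\in J)-|J|\,p_n(s)\big|\le\epsilon .
\]
As $\epsilon$ is arbitrary, the theorem follows.\qed

\end{document}
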